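\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{A short proof of Nash-Williams' orientation theorems for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

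\begin{document}

\begin{abstract}
Assem, Mahmoud and Miraftab recently settled the orientation conjectures of Nash-Williams: every multigraph has a
well-balanced orientation, and hence every $2k$-edge-connected multigraph has a $k$-arc-connected orientation. We give a
short proof. A greedy construction partitions the edges of a countable graph into finite layers so that every infinite
bond meets a cycle in almost every layer. Compactness, applied to the finite theorem of Kir\'aly and Szigeti, then
gives the orientation. Laviolette's decomposition theorem, for which we include a proof, provides layers in uncountable
graphs.

At every cardinality the resulting orientation is smooth, which answers a question of the same authors. If there are no
bridges, it also has $|C|$ arcs in each direction across every infinite cut $C$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

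\subsection{The finite theorems}

Given distinct vertices $x,y$ of a graph $G$, write $\lam_G(x,y)$ for the supremum of the sizes of families of
edge-disjoint $x$--$y$ paths. For an orientation $D$ of $G$, define $\lam_D(x,y)$ in the same way from arc-disjoint
directed $x\to y$ paths. One calls $D$ \emph{well-balanced} if
\begin{equation}\label{eq:wb}
\lam_D(x,y)\ \ge\ \lfloor\lam_G(x,y)/2\rfloor\qquad\text{whenever }x\ne y,
\end{equation}
and \emph{smooth} if at each vertex of finite degree the in-degree and the out-degree differ by at most one. By a theorem
of Nash-Williams from 1960 \cite{NW60}, every finite graph has an orientation with both properties. It follows that
finite $2k$-edge-connected graphs have $k$-arc-connected orientations.

\subsection{The infinite problem}

With the convention $\lfloor\kappa/2\rfloor:=\kappa$ for infinite cardinals $\kappa$, condition~\eqref{eq:wb} makes sense
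in all graphs \cite[Def.~2.1]{PS26}. Nash-Williams announced that his theorem extends to infinite graphs, but the first
proof was given only in 2026, by Assem, Mahmoud and Miraftab \cite{AMM26}. The obstacle is the infinite cuts. Compactness
controls the number of arcs leaving a set with finite boundary, whereas in a limit of orientations an infinite cut can
lose all its arcs in one direction.

\subsection{Results}

We reprove the two theorems of \cite{AMM26} that settle the problem. Graphs are loopless multigraphs, with no restriction
on any cardinality.

\begin{mainthm}[weak orientation theorem \cite{AMM26}]\label{thm:weak}
For each integer $k\ge1$, every $2k$-edge-connected graph has a $k$-arc-connected orientation.
\end{mainthm}

\begin{mainthm}[strong orientation theorem \cite{AMM26}]\label{thm:strong}
Every graph has a well-balanced orientation.
\end{mainthm}

Both are consequences of the following statement.

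\begin{mainthm}[smoothness and infinite cuts]\label{thm:main}
Every graph $G$ has an orientation $D$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ is smooth and well-balanced;
\item if $G$ has no bridge, then every infinite cut $C$ of $G$ has $|C|$ arcs of $D$ in each direction.
\end{enumerate}
\end{mainthm}

For countably many edges this gives Theorem~3 of \cite{AMM26}. For uncountable graphs, part~(i) was left open in
\cite[Rem.~9.9]{AMM26}. The only orientation theorem that we assume is a finite one, due to Kir\'aly and Szigeti
(Theorem~\ref{thm:KSz}), which \cite{AMM26} assumes as well. No result of \cite{AMM26} is used.

\subsection{Previous work}

\para{Partial results.} The case $k=1$ of Theorem~\ref{thm:weak} is due to Robbins \cite{Rob39} for finite graphs and to
Egyed \cite{Egy41} in general. Thomassen \cite{Th16} proved the theorem with $8k$ in place of $2k$. This was lowered to
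$4k$ by Assem, Koloschin and Pitz \cite{AKP25} and to $2k+1$ by Assem and Richter \cite{AR25}. The value $2k$ was reached
for locally finite graphs with countably many ends \cite{AKP25}, and then for graphs with countably many edge-ends
\cite{AMP26}. Orientations that cross every infinite cut infinitely often in both directions appear in
\cite[Thm.~11]{Th16}.

\para{Uncountable graphs.} Pitz and Stegemann \cite{PS26} proved Theorem~\ref{thm:strong} for rayless graphs and showed
that its countable case implies the general one. Their reduction rests on a decomposition theorem of Laviolette
\cite{La05}, which has further proofs by Soukup \cite{So11}, Thomassen \cite{Th17}, and Bowler and Jo\'o \cite{BJ24}.

\para{The proof of Assem, Mahmoud and Miraftab.} Our general strategy is that of \cite{AMM26}. One chooses edge-disjoint
finite subgraphs in advance, in such a way that orienting them well takes care of the infinite cuts, and then combines
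the theorem of Kir\'aly and Szigeti with compactness. In \cite{AMM26} these subgraphs are the cores of a tree of nested
$2$-edge-connected pieces. The tree is used to cover the arcs by directed cycles with each arc on finitely many of them,
so that a counting argument of Thomassen applies. The finite problems are posed on gadget graphs built from the levels
of the tree, and bridges are treated by a second compactness argument.

\subsection{The idea of the proof}

\para{Bonds instead of cuts.} Every cut splits into bonds, that is, minimal nonempty cuts, and finite bonds are accessible
to compactness. So only the infinite \emph{bonds} need attention. The gain is that both sides of a bond are connected.

\para{Layers.} After deleting a finite set $F$ of edges, each side of a bond has finitely many components. If the bond is
infinite, two of its remaining edges therefore join the same pair of components. From this we deduce that finitely many
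cycles of $G-F$ meet all infinite bonds that meet $F$ (Lemma~\ref{lem:catch}). Iteration divides a countable graph into
finite layers, and each infinite bond meets a cycle in almost every layer. If every layer is oriented in a well-balanced
way, almost every layer crosses the bond in both directions. This step replaces the tree of pieces, the cycle cover and
the counting argument.

\para{Subgraphs instead of quotients.} The requirement at a finite cut is witnessed by finitely many paths, so we can
apply the finite theorem to a subgraph containing these paths. No gadgets are needed, and bridges need no separate
treatment.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:criterion} reduces the problem to finite cuts and
infinite bonds. The layers are constructed in Section~\ref{sec:layers} and oriented in Section~\ref{sec:compact}, which
completes the countable case. Section~\ref{sec:all} constructs layers at every cardinality, and
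Section~\ref{sec:examples} has two examples and a remark. Appendix~\ref{app:known} proves the two known theorems on
infinite graphs that we quote.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We use the Axiom of Choice freely. Throughout, $G=(V,E)$ is a graph. Paths and cycles are finite, two parallel edges form
a cycle, and a \emph{bridge} is an edge on no cycle. For $F\subseteq E$ put $G|F:=(V,F)$ and $G-F:=(V,E\setminus F)$. A set
$X\subseteq V$ is \emph{connected} if the induced subgraph $G[X]$ is. We often identify a component with its vertex set.

For disjoint $X,Y\subseteq V$ let $E(X,Y)$ be the set of edges between $X$ and $Y$. The \emph{cuts} of $G$ are the sets
$\bd(A)=\bd_G(A):=E(A,V\setminus A)$ with $A\subseteq V$. An orientation $D$ divides $\bd(A)$ into the set $\bd^+_D(A)$ of
arcs leaving $A$ and the set $\bd^-_D(A)$ of arcs entering $A$. Clearly
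\begin{equation}\label{eq:trivial}
\lam_G(x,y)\le|\bd(A)|\qquad\text{if $A$ contains exactly one of $x,y$.}
\end{equation}
A graph with at least two vertices is \emph{$m$-edge-connected} if $|\bd(A)|\ge m$ whenever $\emptyset\ne A\ne V$. An
orientation $D$ of it is \emph{$k$-arc-connected} if $\lam_D(x,y)\ge k$ for all $x\ne y$.

\subsection{Menger's theorem and bonds}

The next two lemmas are standard. A proof of the first is recalled in Appendix~\ref{app:known}.

\begin{lemma}[Menger's theorem]\label{lem:menger}
Let $x\ne y$ be vertices of a digraph $D$ and let $\kappa$ be a finite or infinite cardinal. If $|\bd^+_D(A)|\ge\kappa$ for
every vertex set $A$ with $x\in A$ and $y\notin A$, then $D$ has $\kappa$ arc-disjoint directed $x\to y$ paths. The same
holds for graphs, with $\bd(A)$ and edge-disjoint paths.
\end{lemma}

A \emph{bond} is a nonempty cut of the form $\bd(Y)=E(X,Y)$, where $X$ and $Y$ are disjoint connected sets. By the next
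lemma, the bonds are exactly the minimal nonempty cuts.

\begin{lemma}[cuts split into bonds]\label{lem:bonds}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item No nonempty cut is a proper subset of a bond.
\item For every $A\subseteq V$ there are sets $Y_i\subseteq V$ \textup{(}$i\in I$\textup{)} such that each $\bd(Y_i)$ is
empty or a bond, and
\[\bd(A)=\bigsqcup_{i\in I}\bd(Y_i),\qquad \bd^+_D(A)=\bigsqcup_{i\in I}\bd^-_D(Y_i)\quad\text{for every orientation $D$.}\]
Moreover, if $x\in A$ and $y\notin A$, then some $Y_i$ contains $y$ but not $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Any two edges $e,f$ of a bond $E(X,Y)$ form a cycle together with a path in $X$ and a path in $Y$. A cycle meets every
cut in an even number of edges. So a cut inside the bond that contains $e$ also contains $f$.

(b) Let $I$ be the set of pairs $i=(X,Y)$ in which $X$ is a component of $G[A]$ and $Y$ is a component of $G-X$, and put
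$Y_i:=Y$. The cut $\bd(A)$ is the disjoint union of the cuts $\bd(X)$, and each $\bd(X)$ is the disjoint union of the
corresponding cuts $\bd(Y)=E(X,Y)$. An edge of $E(X,Y)$ has its $X$-end in $A$ and its $Y$-end outside $A$, so it leaves
$A$ exactly when it enters $Y$. For the last assertion choose $X\ni x$ and then $Y\ni y$.
\end{proof}

\section{Finite cuts and infinite bonds suffice}\label{sec:criterion}

We aim for an orientation $D$ of $G$ with two properties, the first of which is taken from \cite[Def.~3.1]{AMM26}.
\begin{enumerate}[label=(\Alph*),leftmargin=3em]
\item If $\bd(A)$ is finite, $x\in A$ and $y\notin A$, then $|\bd^+_D(A)|\ge\lfloor\lam_G(x,y)/2\rfloor$.
\item If $\bd(Y)$ is an infinite bond, then $|\bd^+_D(Y)|=|\bd^-_D(Y)|=|\bd(Y)|$.
\end{enumerate}

\begin{lemma}[bond criterion]\label{lem:criterion}
An orientation $D$ with \textup{(A)} and \textup{(B)} is well-balanced and satisfies
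Theorem~\textup{\ref{thm:main}(ii)}.
\end{lemma}
\begin{proof}
Let $A\subseteq V$, $x\in A$ and $y\notin A$. Among the sets of Lemma~\ref{lem:bonds}(b), let $Y$ contain $y$ but not $x$.
If $\bd(Y)$ is finite, then (A), applied to $V\setminus Y$, gives $|\bd^-_D(Y)|\ge\lfloor\lam_G(x,y)/2\rfloor$. Otherwise
$\bd(Y)$ is an infinite bond, and $|\bd^-_D(Y)|=|\bd(Y)|\ge\lam_G(x,y)$ by (B) and~\eqref{eq:trivial}. In both cases
\[|\bd^+_D(A)|\ \ge\ |\bd^-_D(Y)|\ \ge\ \lfloor\lam_G(x,y)/2\rfloor,\]
so $D$ is well-balanced by Lemma~\ref{lem:menger}.

Now suppose that $G$ has no bridge and that $\bd(A)$ is infinite, and take the sets $Y_i$ of Lemma~\ref{lem:bonds}(b). The
ends $u,v$ of any edge satisfy $\lam_G(u,v)\ge2$. So if $\bd(Y_i)$ is finite and nonempty, then $\bd^-_D(Y_i)\ne\emptyset$
by (A). For all other $i$ we have $|\bd^-_D(Y_i)|=|\bd(Y_i)|$, trivially or by (B). A sum of cardinals with infinite value
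does not change when positive finite terms are replaced by other positive finite terms. Hence
$|\bd^+_D(A)|=\sum_i|\bd^-_D(Y_i)|=\sum_i|\bd(Y_i)|=|\bd(A)|$. The same applies to $V\setminus A$.
\end{proof}

\section{The layers}\label{sec:layers}

This section concerns undirected graphs only. It provides the structure that will force~(B).

\begin{definition}[catching; layering]
A set $L\subseteq E$ \emph{catches} a cut $B$ if some cycle of $G|L$ has an edge in $B$. A \emph{layering} of $G$ is a
partition of $E$ into finite sets, its \emph{layers}, such that every infinite bond $B$ is caught by at least $|B|$ layers.
\end{definition}

The following lemma is the main step of the proof.

\begin{lemma}[one more layer]\label{lem:catch}
For every finite $F\subseteq E$ there is a finite $L\subseteq E\setminus F$ that catches every infinite bond having an edge
in $F$.
\end{lemma}
\begin{proof}
Let $S$ be the finite set of ends of edges in $F$. For any two vertices $a,b\in S$ in the same component of $G-F$, choose
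an $a$--$b$ path $P_{ab}$ in $G-F$. For each edge of these paths that lies on a cycle of $G-F$, choose one such cycle. Let
$L$ be the set of edges of the finitely many chosen cycles.

Let $B=\bd(Y)=E(X,Y)$, with $X$ and $Y$ connected, be an infinite bond having an edge in $F$. Then $X$ and $Y$ both meet
$S$. A shortest path in $G[X]$ from a given vertex to $S$ uses no edge of $F$, so every component of $G[X]-F$ meets $S$.
The same is true of $G[Y]-F$. In particular these two graphs have finitely many components. As $B\setminus F$ is infinite,
there are components $X'$ of $G[X]-F$ and $Y'$ of $G[Y]-F$ that are joined by two distinct edges $e,f\in B\setminus F$.

Pick $a\in X'\cap S$ and $b\in Y'\cap S$. They lie in the same component of $G-F$, so $P_{ab}$ is defined. Since
$a\notin Y$ and $b\in Y$, this path contains an edge $g\in B$. One of $e,f$ differs from $g$, and together with paths in
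$X'$ and $Y'$ it forms an $a$--$b$ path $Q$ in $G-F-g$. Now $Q\cup(P_{ab}-g)$ connects the two ends of $g$ in $G-F-g$. Thus
$g$ lies on a cycle of $G-F$, and the cycle chosen for $g$ shows that $L$ catches $B$.
\end{proof}

Paths between the ends of $F$, and cycles through the edges of chosen paths, also occur in
\cite[Lemmas~4.1 and~4.2]{AMM26}. There they serve to bound the number of bridges and to build the cores.

\begin{proposition}[countable layerings]\label{prop:countable}
Every graph with countably many edges has a layering.
\end{proposition}
\begin{proof}
If $E$ is finite, any partition will do. Otherwise write $E=\{e_1,e_2,\dots\}$. Put $F_0:=\emptyset$ and
$F_n:=F_{n-1}\cup L_n\cup\{e_n\}$, where $L_n$ is given by Lemma~\ref{lem:catch} for $F=F_{n-1}$. The nonempty sets
$F_n\setminus F_{n-1}$ are finite and partition $E$. An infinite bond containing $e_m$ is caught by
$F_n\setminus F_{n-1}\supseteq L_n$ for every $n>m$.
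\end{proof}

\section{The finite theorem and compactness}\label{sec:compact}

Kir\'aly and Szigeti derived the following from Nash-Williams' theorem on odd-vertex pairings. Parallel edges are allowed
in it, and none of the graphs has to be connected.

\begin{theorem}[Kir\'aly and Szigeti {\cite[Thm.~8]{KSz06}}]\label{thm:KSz}
Let $H$ be a finite graph and let $L_1,\dots,L_s$ partition $E(H)$. Then $H$ has a smooth well-balanced orientation whose
restriction to each $H|L_j$ is a smooth well-balanced orientation of $H|L_j$.
\end{theorem}

\begin{proposition}[compactness]\label{prop:compact}
Let $\cL$ be any partition of $E$ into finite sets. Then $G$ has a smooth orientation that satisfies \textup{(A)} and
restricts to a well-balanced orientation of $G|L$ for every $L\in\cL$.
\end{proposition}
\begin{proof}
There is one condition for each vertex $v$ of finite degree, one for each triple $(A,x,y)$ as in~(A), and one for each
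$L\in\cL$. Each depends on the directions of finitely many edges, and so defines a closed subset of the compact space
$\{0,1\}^E$ of orientations. It is therefore enough to satisfy any finitely many of them.

Given finitely many conditions, choose a finite subgraph $H$ of $G$ whose edge set is a union of members of $\cL$ and
which contains
\begin{itemize}
\item each given vertex $v$ and all edges at it;
\item for each given triple $(A,x,y)$, the vertices $x,y$ and $\lam_G(x,y)$ edge-disjoint $x$--$y$ paths (a finite number,
by~\eqref{eq:trivial});
\item each given set $L$.
\end{itemize}
Orient $H$ by Theorem~\ref{thm:KSz}, applied to the partition of $E(H)$ into members of $\cL$, and orient the other edges
of $G$ arbitrarily. The conditions for the given $v$ and $L$ hold by that theorem. For a given triple $(A,x,y)$ we have
$\lam_H(x,y)=\lam_G(x,y)$. So there are $\lfloor\lam_G(x,y)/2\rfloor$ arc-disjoint directed $x\to y$ paths, and each of
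them contains an arc leaving $A$.
\end{proof}

\begin{corollary}[from layers to orientations]\label{cor:orient}
Theorem~\textup{\ref{thm:main}} holds for every graph that has a layering, and in particular for every graph with
countably many edges.
\end{corollary}
\begin{proof}
Let $D$ be the orientation that Proposition~\ref{prop:compact} gives for the layering. By Lemma~\ref{lem:criterion} it
remains to check~(B). Let $\bd(Y)$ be an infinite bond, and let $L$ be a layer that catches it. Some edge $uv\in\bd(Y)$ lies
on a cycle of $G|L$, so $\lam_{G|L}(u,v)\ge2$. Hence $D$ has a directed $u\to v$ path and a directed $v\to u$ path with
all arcs in $L$, and so $L$ meets both $\bd^+_D(Y)$ and $\bd^-_D(Y)$. There are $|\bd(Y)|$ such layers and they are
disjoint, which gives~(B).
\end{proof}

\section{Arbitrary cardinality}\label{sec:all}

It remains to find layerings of uncountable graphs. We need the following part of Laviolette's theorem on bond-faithful
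decompositions; it is proved in Appendix~\ref{app:known}.

\begin{theorem}[Laviolette \cite{La05}; see also {\cite[Thm.~3]{Th17}}]\label{thm:lav}
The edge set of every graph $G$ can be partitioned into countable sets $E_i$ \textup{(}$i\in I$\textup{)} such that every
finite cut of each $G|E_i$ is a cut of $G$.
\end{theorem}

\begin{proposition}[layerings exist]\label{prop:all}
Every graph has a layering.
\end{proposition}
\begin{proof}
Take the sets $E_i$ of Theorem~\ref{thm:lav} and, by Proposition~\ref{prop:countable}, a layering of each $G|E_i$. Together
these layers partition $E$. Let $B$ be an infinite bond of $G$ and put $J:=\{i:B\cap E_i\ne\emptyset\}$. For $i\in J$ the
set $B\cap E_i$ is a nonempty cut of $G|E_i$, so it contains a bond $B_i$ of $G|E_i$ by Lemma~\ref{lem:bonds}(b). If $B_i$
were finite, it would be a nonempty cut of $G$ properly contained in $B$, contrary to Lemma~\ref{lem:bonds}(a). So
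infinitely many layers inside $E_i$ catch $B_i$, and hence $B$. In total at least $\aleph_0\cdot|J|\ge|B|$ layers
catch~$B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:weak}, \ref{thm:strong} and~\ref{thm:main}]
Proposition~\ref{prop:all} and Corollary~\ref{cor:orient} give Theorem~\ref{thm:main}, which contains
Theorem~\ref{thm:strong}. If $G$ is $2k$-edge-connected, then $\lam_G(x,y)\ge2k$ for all $x\ne y$ by
Lemma~\ref{lem:menger}. A well-balanced orientation of $G$ is then $k$-arc-connected, which is Theorem~\ref{thm:weak}.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\begin{example}[the ladder]
Take two disjoint rays $a_0a_1\dots$ and $b_0b_1\dots$ and add the rungs $a_nb_n$; this is the running example of
\cite{AMM26}. Let the $j$th layer consist of the square $a_{2j}a_{2j+1}b_{2j+1}b_{2j}$ and the two edges joining it to the
next square. The two sides of an infinite bond are infinite and connected, so both meet $\{a_n,b_n\}$ for all large $n$.
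The bond therefore contains almost all rungs and is caught by almost all layers. In contrast, the edges outside the
squares form an infinite cut that no layer catches. That cut splits into bonds of size two and is handled by~(A).
\end{example}

\begin{example}[bridges]
In any orientation of an infinite star, infinitely many arcs point the same way with respect to the centre, and they form
a cut with no arc in the opposite direction. So Theorem~\ref{thm:main}(ii) can fail when bridges are allowed. Its
restriction to bonds, property~(B), holds for our orientation in every graph.
\end{example}

\begin{remark}[why smoothness survives]
The reduction of \cite{PS26} orients the graphs $G|E_i$ independently of each other, so their imbalances may accumulate at
a shared vertex \cite[Rem.~9.9]{AMM26}. Here the decomposition is used only to find the layers. The orientation comes
from a single compactness argument on the whole of $G$.
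\end{remark}

\appendix
\section{The theorems of Menger and Laviolette}\label{app:known}

Both results are known, and the proofs are included for the reader's convenience. The second follows the pattern of the
proofs by chains of elementary submodels in \cite{So11,BJ24}, with the required closure written out explicitly.

\begin{proof}[Proof of Lemma~\ref{lem:menger}]
Let $\kappa$ be finite. The sets $A$ with $x\in A$ and $y\notin A$ form the compact space
$\{0,1\}^{V(D)\setminus\{x,y\}}$. By hypothesis it is covered by the open sets $\{A:F\subseteq\bd^+_D(A)\}$, where $F$ runs
over the sets of $\kappa$ arcs. The sets $F$ of a finite subcover, together with $x$ and $y$, span a finite subdigraph that
still satisfies the hypothesis. Menger's theorem for finite digraphs gives the paths.

Let $\kappa$ be infinite, and take an inclusion-maximal family of arc-disjoint directed $x\to y$ paths. If it has fewer
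than $\kappa$ members, then the set $F$ of its arcs has size less than $\kappa$. The set $A$ of vertices reachable from $x$
in $D-F$ misses $y$ by maximality, and $\bd^+_D(A)\subseteq F$, a contradiction. Both arguments apply equally to graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lav}]
We use induction on $\kappa:=|E|$, the countable case being trivial. For uncountable $\kappa$ it suffices to partition $E$
into sets $N$ of size less than $\kappa$ such that every finite cut of $G|N$ is a cut of $G$, since the induction
hypothesis then applies to each $G|N$.

\emph{Closed sets.} For each pair of distinct vertices $x,y$ fix an inclusion-maximal family $\cP_{xy}$ of edge-disjoint
$x$--$y$ paths, and divide it into \emph{bundles}: a finite family, even an empty one, is a single bundle, and an infinite
family is partitioned into countably infinite bundles. For $M\subseteq E$ let $V(M)$ be the set of ends of edges in $M$.
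Call $M$ \emph{closed} if, for all distinct $x,y\in V(M)$, some bundle of $\cP_{xy}$ lies entirely in $M$, and so does every
bundle of $\cP_{xy}$ that has an edge in $M$. The union of a chain of closed sets is closed. Every $F\subseteq E$ is
contained in a closed set of size at most $|F|+\aleph_0$: add the required bundles and repeat $\omega$ times. The bound holds
because the bundles of each $\cP_{xy}$ are countable and edge-disjoint.

\emph{The chain.} Write $E=\{e_\alpha:\alpha<\kappa\}$. We define closed sets $M_\alpha$ ($\alpha<\kappa$) with
$|M_\alpha|\le|\alpha|+\aleph_0$. Put $M_0:=\emptyset$ and take unions at limits. Let $M_{\alpha+1}$ contain $M_\alpha$, the
edge $e_\alpha$ and, for all distinct $x,y\in V(M_\alpha)$, one bundle of $\cP_{xy}$ that does not lie in $M_\alpha$, if
there is one. The nonempty sets $N_\alpha:=M_{\alpha+1}\setminus M_\alpha$ partition $E$ and have size less than $\kappa$.
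They have the following property.
\begin{itemize}[leftmargin=3em]
\item[$(*)$] If distinct $x,y\in V(M_\alpha)$ lie in one component of $G-M_\alpha$, then no finite cut of $G|M_\alpha$ or of
$G|N_\alpha$ separates them.
\end{itemize}
Indeed, by the maximality of $\cP_{xy}$, not all of its bundles lie in $M_\alpha$. As $M_\alpha$ is closed, one bundle lies
in $M_\alpha$ and another lies in $N_\alpha$. Since there is more than one bundle, both are infinite, and $(*)$ follows.

\emph{Finite cuts.} Let $C=\bd_{G|N_\alpha}(A)$ be finite. By $(*)$, for each component $Z$ of $G|N_\alpha$ the set
$Z\cap V(M_\alpha)$ lies inside $A$ or outside $A$. Exchanging the two sides within components does not change $C$, so we
may assume that $A\cap V(M_\alpha)=\emptyset$. Then $C=\bd_{G|M_{\alpha+1}}(A)$. By $(*)$ for $\alpha+1$, for each component
$Z$ of $G-M_{\alpha+1}$ the set $Z\cap V(M_{\alpha+1})$ lies inside $A$ or outside $A$. So some union $A'$ of components of
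$G-M_{\alpha+1}$ agrees with $A$ on $V(M_{\alpha+1})$, and $C=\bd_G(A')$.
\end{proof}

\end{document}
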